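\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\Normal}{\mathsf N}
\newcommand{\D}{\mathrm d}
\newcommand{\Dd}{\mathrm D}
\newcommand{\F}{\mathrm F}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\Otilde}{\widetilde O}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
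\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of $d^2$ mixing of weighted Dikin walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Kook proved that the Dikin walk for an exponential distribution on a convex body mixes in $\Otilde(d\bar\nu)$ steps when its metric is strongly self-concordant, is $\bar\nu$-symmetric, and has bounded mixed trace. On polytopes this gives $\Otilde(d^2)$ mixing.
We give a shorter proof, with the same hypotheses and the same logarithmic factors.
We bound the probability that an unfiltered proposal crosses a cut, and subtract the stationary probability that the Metropolis ratio is below $1/2$.
The latter is controlled by Minkowski's inequality, once one observes that the linear potential is a conditional expectation of a term that involves only the metric.
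The proof needs no good region, no hitting time and no overlap of transition kernels.
The same lemmas give a short proof of Chen and Kook's second theorem, on contraction in $\chi^2$-divergence.
\end{abstract}

\section{Introduction}

The Dikin walk samples from a convex body in $\R^d$ by proposing Gaussian steps whose covariance adapts to the nearby boundary, and correcting them with a Metropolis filter. Kannan and Narayanan~\cite{KN12} introduced it for polytopes with $m$ constraints and proved a warm-start bound of $\Otilde(md)$ steps; a simpler analysis is in~\cite{SV16}.

Reweighting the constraints reduces the dependence on $m$ to a polylogarithm. Chen, Dwivedi, Wainwright, and Yu~\cite{CDWY18} reached $\Otilde(d^{5/2})$ in this way and conjectured $\Otilde(d^2)$. Laddha, Lee, and Vempala~\cite{LLV20} isolated two relevant properties of the metric, strong self-concordance and $\bar\nu$-symmetry. The acceptance probability remained the obstacle~\cite{KV24,JC25}, and a higher-order expansion of it led Kook~\cite{Kook26} to $\Otilde(d^{9/4})$.

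Chen and Kook~\cite{CK26} settled the conjecture. Their main theorem gives $\Otilde(d\bar\nu)$ mixing in total variation under three first-order conditions on the metric. Their second theorem upgrades this to $\chi^2$-contraction under two more conditions. Lu~\cite{Lu26} obtained $\Otilde(d^2)$ for a rescaled Lee--Sidford metric through derivative estimates of all orders. Concurrent work of Song and Zhang~\cite{SZ26}, which we know only through citations, also claims a $d^2$ bound. We know of no proof of the general theorems besides that of~\cite{CK26}.

That proof constructs a region of large measure from which downhill proposals are often accepted. It shows that transition kernels at nearby points of the region overlap, and then runs a conductance argument that allows for the complement of the region.

We never compare transition kernels in proving the main theorem. Let $X$ be stationary, let $Y=X+\eta H$ be the proposal, and let $R$ be the Metropolis ratio. For every set $A$,
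\begin{equation}\label{eq:idea}
 \Prob(\text{the walk crosses }A)\ \ge\ \tfrac12\bigl[\Prob(\text{the proposal crosses }A)-\Prob(R<\tfrac12)\bigr],
\end{equation}
where crossing means entering or leaving. The first term on the right involves only Gaussians, and isoperimetry bounds it directly. For \eqref{eq:idea} to be useful, the \emph{whole} ratio $R$ must be at least $1/2$ with high probability, for uphill moves too, although nothing is assumed about the size of the linear potential $\theta$. Two observations give this. Let $\mu$ be the density of $(X,H)$ and let $\sigma$ be the part of $\inner{h,\nabla_x\log\mu}$ that comes from the metric.
\begin{enumerate}[itemsep=2pt]
\item Since $\mu$ vanishes at both ends of each chord, $\inner{\theta,H}=\E[\sigma\mid H]$. The potential therefore has no larger moments than $\sigma$.
\item Since $R=\mu(X+\eta H,H)/\mu(X,H)$, the $k$-th moment of $1-R^{1/k}$ is controlled by the $L^k$ distance between $\mu^{1/k}$ and a shear of it. Minkowski's inequality bounds this distance.
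\end{enumerate}
Table~\ref{tab:comparison} lists what these ideas replace.

\begin{table}[t]
\centering\small
\caption{The two proofs of Theorem~\ref{thm:tv}.}\label{tab:comparison}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Task & Chen and Kook & This paper\\
\midrule
Potential, feasibility & Downhill half-spaces; a separate Gaussian tail bound & $\mu$ vanishes at the ends of chords\\
Acceptance tail & Tilted measures and a hitting time & Minkowski's inequality for $\mu^{1/k}$\\
Nearby proposals & Stability of the metric, Pinsker's inequality, two norm comparisons & One integral along a segment\\
Ergodic flow & Good region, transition overlap, three cases & The subtraction \eqref{eq:idea}\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Earlier ideas used here.}
From~\cite{CK26} we keep the joint law of $(X,H)$, a moment bound on $\sigma$ (which we reprove), and the use of hypercontractivity, cross-ratio isoperimetry and $s$-conductance. Acceptance analysis at stationarity appeared earlier in~\cite{WSC22,CGJ23}. Controlling the $k$-th root of a likelihood ratio by the $k$-th moment of the score is a classical device in statistics~\cite{IH81}; for $k=2$ it bounds Hellinger distance by Fisher information. Andrieu and Power~\cite{AP26} smooth a test function by a kernel of bounded Fisher information in order to transfer Poincar\'e inequalities, and Lemmas~\ref{lem:lip} and~\ref{lem:cut} are an isoperimetric counterpart of that argument. Bou-Rabee~\cite{BR26} passes from exits of an unadjusted proposal to restricted conductance for Hamiltonian Monte Carlo, in the spirit of~\eqref{eq:idea}.

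\section{Preliminaries}

\subsection{Basic setup and notation}

Let $\K\subset\R^d$ be a compact convex set with nonempty interior $\Omega$. The target is the probability density $\pi(x)\propto e^{-\inner{\theta,x}}$ on $\Omega$, where $\theta\in\R^d$ is arbitrary. We write $|\cdot|$ for the Euclidean norm, $\norm{\cdot}_\F$ for the Frobenius norm, $e_1,\dots,e_d$ for the standard basis, and $\norm Z_k=(\E|Z|^k)^{1/k}$ for a random variable $Z$. All sets are Borel, and $A^c=\Omega\setminus A$. The initial law is $\nu_0$, and we assume that $\chi_0^2:=\chi^2(\nu_0\,\|\,\pi)$ is finite.

\subsection{Local metrics and the Dikin walk}

A \emph{local metric} is a $C^1$ map $g$ from $\Omega$ to the positive-definite matrices. Put $\norm v_x=(v\tp g(x)v)^{1/2}$, and let
\[
 \varphi_x(h)=(2\pi)^{-d/2}\sqrt{\det g(x)}\;e^{-\norm h_x^2/2}
\]
be the density of $\Normal(0,g(x)^{-1})$. Given a radius $r>0$, set $\eta=r/\sqrt d$. From $x$, the \emph{Dikin walk} draws $h\sim\varphi_x$ and proposes $y=x+\eta h$. The proposal has law $\cP_x$ and density $p_x(y)=\eta^{-d}\varphi_x((y-x)/\eta)$. It is rejected if $y\notin\Omega$, and is otherwise accepted with probability $1\wedge\frac{\pi(y)p_y(x)}{\pi(x)p_x(y)}$. The resulting kernel $\cT$ is $\pi$-reversible, and $\widetilde\cT=(I+\cT)/2$ is the lazy walk.

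Define a probability density on $\R^{2d}$ by $\mu(x,h)=\pi(x)\varphi_x(h)$ for $x\in\Omega$, and $\mu(x,h)=0$ otherwise. Because $\varphi_y$ is even, the acceptance probability equals $1\wedge R$ in all cases, where
\begin{equation}\label{eq:ratio}
 R=R(x,h)=\frac{\mu(x+\eta h,h)}{\mu(x,h)}.
\end{equation}

\subsection{Regularity conditions for mixing}

For $x\in\Omega$ and $z\in\R^d$, consider the symmetric matrix
\[
 M_x(z)=g(x)^{-1/2}\,\Dd g(x)[g(x)^{-1/2}z]\,g(x)^{-1/2},
\]
which is linear in $z$. Differentiating $\log\varphi_x(h)$ in $x$ gives
\begin{equation}\label{eq:score}
 \inner{v,\nabla_x\log\varphi_x(h)}=\tfrac12\bigl(\Tr M_x(z)-\xi\tp M_x(z)\xi\bigr),
 \qquad z=g(x)^{1/2}v,\quad \xi=g(x)^{1/2}h.
\end{equation}
If $h\sim\varphi_x$, then $\xi\sim\Normal(0,I_d)$.

\begin{definition}[First-order conditions \cite{LLV20,CK26}]\label{def:first}
Let $\bar\nu\ge1$ and $\gamma\ge0$. Each condition is required at every $x\in\Omega$.
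\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item Strong self-concordance: $\norm{M_x(z)}_\F\le2|z|$ for all $z$.
\item $\bar\nu$-symmetry: $\norm v_x\le1$ implies $x\pm v\in\K$, and $x\pm v\in\K$ implies $\norm v_x\le\sqrt{\bar\nu}$.
\item $\gamma$-bounded mixed $23$-trace: $\bigl|\sum_jM_x(e_j)e_j\bigr|\le\gamma\sqrt d$.
\end{enumerate}
\end{definition}

The vector in (iii) is denoted $\Tr_{23}\mathcal J_x^g$ in~\cite{CK26}. As there, $\gamma$ is a universal constant. We abbreviate
\[
 \Gamma=\gamma+5,\qquad \lambda=\frac{\eta}{\sqrt{\bar\nu}}=\frac r{\sqrt{d\bar\nu}}.
\]
The next two conditions are needed only for Theorem~\ref{thm:chi}.

\begin{definition}[Second-order conditions \cite{KV24,CK26}]\label{def:second}
Let $g$ be $C^2$.
\begin{enumerate}[label=\textup{(\roman*)},start=4,itemsep=2pt]
\item Lower-trace self-concordance: $\Tr(g(x)^{-1}\Dd^2g(x)[h,h])\ge-\norm h_x^2$ for all $x\in\Omega$ and all $h$.
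\item Fourth-order bootstrap control: there is $\omega:\Omega\times\R^d\to[1,\infty)$ and, for each $\delta\in(0,1/2)$, there are constants $r_\delta>0$, $\kappa_\delta,b_\delta\ge0$, $c_\delta\ge1$ depending only on $\delta$, with the following property. For each $x\in\Omega$, with probability at least $1-\delta$ over $h\sim\varphi_x$, the path $x_t=x+th$ stays in $\Omega$ for $0\le t\le r_\delta/\sqrt d$, and on this interval $\omega_t=\omega(x_t,h)$ is continuous and satisfies
\[
 \omega_0\le c_\delta,\qquad
 \omega_t\le\omega_0+\kappa_\delta\sqrt d\int_0^t\omega_s\,\D s,\qquad
 \bigl|h\tp\Dd^2g(x_t)[h,h]\,h\bigr|\le b_\delta\,d\,\omega_t .
\]
\end{enumerate}
\end{definition}

\subsection{Standard tools}

The proofs of both theorems rely on three classical facts, none of which concerns the Dikin walk.

\begin{fact}[Gaussian polynomials]\label{fact:gauss}
Let $\xi\sim\Normal(0,I_d)$. For any square matrix $C$, the form $\xi\tp C\xi$ has mean $\Tr C$ and variance at most $2\norm C_\F^2$. A polynomial $P$ of degree at most three satisfies the Poincar\'e inequality $\Var P(\xi)\le\E|\nabla P(\xi)|^2$ \textup{\cite[Theorem~3.20]{BLM13}}, and the hypercontractive bound $\norm{P(\xi)}_k\le(k-1)^{3/2}\norm{P(\xi)}_2$ for real $k\ge2$ \textup{\cite[Chapter~5]{Jan97}}.
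\end{fact}

If $x\ne y$ lie on a chord of $\K$ with endpoints $x',y'$, in the order $x',x,y,y'$, their \emph{cross-ratio distance} is
\[
 d_\K(x,y)=\frac{|x-y|\,|x'-y'|}{|x'-x|\,|y-y'|}.
\]

\begin{fact}[Cross-ratio isoperimetry {\cite[Theorem~2.5]{LV07}}]\label{fact:iso}
Let $\pi$ be log-concave on $\K$, and partition $\Omega$ into $S_1,S_2,S_3$. If $d_\K(x,y)\ge\vartheta$ for all $x\in S_1$ and $y\in S_2$, then $\pi(S_3)\ge\vartheta\,\pi(S_1)\,\pi(S_2)$.
\end{fact}

The \emph{ergodic flow} of the lazy walk is $Q(A)=\int_A\widetilde\cT_x(A^c)\,\pi(\D x)$, and its \emph{$s$-conductance} is $\Phi_s=\inf_{s<\pi(A)\le1/2}Q(A)/(\pi(A)-s)$. By reversibility, $4Q(A)$ is the probability that one stationary step of $\cT$ crosses $A$.

\begin{fact}[Mixing from conductance \cite{LS88,LS93}]\label{fact:mix}
For a lazy reversible chain with atom-free stationary law $\pi$, every $N\ge0$ and every $0<s<1/2$,
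\[
 \dtv(\nu_0\widetilde\cT^N,\pi)\le H_s+\frac{H_s}{s}\,e^{-N\Phi_s^2/2},
 \qquad
 \chi^2(\nu_0\widetilde\cT^N\,\|\,\pi)\le e^{-N\Phi_0^2}\,\chi_0^2,
\]
where $H_s=\sup_{\pi(A)\le s}|\nu_0(A)-\pi(A)|$.
\end{fact}

Cauchy--Schwarz gives $H_s\le\sqrt{s\chi_0^2}$.

\section{Main results}

\subsection{Mixing with acceptance control at stationarity}

The main theorem is \cite[Theorem~1]{CK26}, stated here for every sufficiently small radius.

\begin{theorem}[Total-variation mixing]\label{thm:tv}
Assume \textup{(i)--(iii)}. For $\eps\in(0,1/2)$, let
\[
 L=\log\frac{e\,(1+\sqrt{d\bar\nu})(1+\chi_0^2)}{\eps^2}.
\]
There is $c>0$, depending only on $\gamma$, such that for every radius $r\le cL^{-3/2}$,
\[
 \dtv(\nu_0\widetilde\cT^N,\pi)\le\eps
 \qquad\text{whenever}\qquad
 N\ge2^{17}\,\frac{d\bar\nu}{r^2}\log\frac{4(1+\chi_0^2)}{\eps^2}.
\]
In particular, for $r=cL^{-3/2}$ the mixing time is $O\bigl(d\bar\nu L^3\log\frac{1\vee\chi_0^2}{\eps^2}\bigr)$.
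\end{theorem}

\subsection{Mixing with acceptance control at every point}

The second result is \cite[Theorem~2]{CK26}.

\begin{theorem}[$\chi^2$-contraction]\label{thm:chi}
Assume \textup{(i)--(v)}. There are universal constants $r\in(0,1/2]$ and $c>0$ such that the lazy walk of radius $r$ satisfies, for all $N\ge0$,
\[
 \chi^2(\nu_0\widetilde\cT^N\,\|\,\pi)\le e^{-cN/(d\bar\nu)}\,\chi_0^2.
\]
Hence $O\bigl(d\bar\nu\log\frac{1\vee\chi_0^2}{\eps}\bigr)$ steps bring the $\chi^2$-divergence below $\eps\in(0,1/2)$.
\end{theorem}

\subsection{Sampling from polytopes}

Let $\K=\{x:Ax\ge b\}$, where $A\in\R^{m\times d}$ has no zero rows, and put $A_x=\Diag(Ax-b)^{-1}A$. Take $p=2(1+\log m)$ and $\beta=\frac12-\frac1p$. The \emph{Lewis weights} are the unique $w_x\in\R^m_{>0}$ that equal the leverage scores of $W_x^\beta A_x$, where $W_x=\Diag w_x$. They exist and are continuously differentiable in $x$ \cite[Lemmas~22 and~24]{LS19}. The \emph{Lee--Sidford metric} is $g(x)=\frac{p^2}4A_x\tp W_x^{2\beta}A_x$.

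\begin{corollary}[Dimension-square mixing]\label{cor:LS}
The Lee--Sidford metric satisfies \textup{(i)--(iii)} with $\gamma=2$ and $\bar\nu=e(1+\log m)^2d$. With $r=cL^{-3/2}$, its lazy walk therefore comes within total-variation distance $\eps$ of $\pi$ in $O\bigl(d^2\log^2m\cdot L^3\log\frac{1\vee\chi_0^2}{\eps^2}\bigr)$ steps.
\end{corollary}

The other applications in~\cite{CK26} concern the Lewis-weight and John metrics, truncated PSD cones, and $\chi^2$-contraction for a scaled Lee--Sidford metric. Each consists of checking the hypotheses of one of the two theorems. We do not repeat or simplify those checks.

\section{Proof of Theorem~\ref{thm:tv} via the flow of the proposal}

We bound the two terms of \eqref{eq:idea} separately. Throughout this section, $(X,H)\sim\mu$, $Y=X+\eta H$ and $R=R(X,H)$.

\subsection{Acceptance and proposal estimates}

The first lemma covers uphill, downhill and infeasible proposals at once. Its proof is in \S\ref{sec:acceptance}.

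\begin{lemma}[Acceptance at stationarity]\label{lem:accept}
Under \textup{(i)--(iii)}, $\Prob(R<\frac12)\le(4\Gamma k^{3/2}r)^k$ for every real $k\ge2$.
\end{lemma}

The next two lemmas show that the proposal crosses every cut. The function $x\mapsto\cP_x(A)$ varies slowly, and a slowly varying function cannot be close to an indicator.

\begin{lemma}[Proposals are Lipschitz]\label{lem:lip}
Under \textup{(i)} and \textup{(ii)}, if $r\le1/2$, then $\dtv(\cP_x,\cP_y)\le d_\K(x,y)/\lambda$ for all distinct $x,y\in\Omega$.
\end{lemma}

\begin{proof}
Let $v=y-x$, let $w$ lie on the segment $[x,y]$, and put $z=g(w)^{1/2}v$. By \eqref{eq:score}, the derivative of $\log p_w$ with respect to $w$ in direction $v$, at the point $w+\eta g(w)^{-1/2}\xi$, is
\[
 \tfrac12\bigl(\Tr M_w(z)-\xi\tp M_w(z)\xi\bigr)+\inner{z,\xi}/\eta .
\]
By (i) and Fact~\ref{fact:gauss}, its $L^2(\cP_w)$ norm is at most $(\sqrt2+1/\eta)|z|\le2\norm v_w/\eta$. The derivative of $p_w$ itself therefore has Lebesgue $L^1$ norm at most $2\norm v_w/\eta$. Integrating along the segment gives
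\[
 \dtv(\cP_x,\cP_y)=\tfrac12\int|p_x-p_y|\le\frac1\eta\max_{w\in[x,y]}\norm v_w .
\]
With the chord ordered as $x',x,y,y'$, let $\ell=|x'-x|\wedge|y-y'|$. Then $w\pm\ell v/|v|\in\K$, so (ii) gives $\norm v_w\le\sqrt{\bar\nu}\,|v|/\ell\le\sqrt{\bar\nu}\,d_\K(x,y)$.
\end{proof}

\begin{lemma}[Approximating an indicator]\label{lem:cut}
Let $F:\Omega\to[0,1]$ be measurable, $a\in(0,1/2)$ and $\vartheta\in(0,1]$. Suppose that $d_\K(x,y)\ge\vartheta$ whenever $F(x)\le a$ and $F(y)\ge1-a$. Then $\E_\pi|\Ind_A-F|\ge a\vartheta\,\pi(A)/4$ for every $A\subseteq\Omega$ with $\pi(A)\le1/2$.
\end{lemma}

\begin{proof}
Let $B=\{|\Ind_A-F|>a\}$. We have $F\le a$ on $A^c\setminus B$ and $F\ge1-a$ on $A\setminus B$, so Fact~\ref{fact:iso} gives
\[
 \pi(B)\ge\vartheta\,\pi(A\setminus B)\,\pi(A^c\setminus B)\ge\vartheta\bigl(\pi(A)\pi(A^c)-\pi(B)\bigr).
\]
Hence $2\pi(B)\ge\vartheta\,\pi(A)/2$. Finally, $\E_\pi|\Ind_A-F|\ge a\,\pi(B)$.
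\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv}}

\begin{proof}
Take $c\le1/2$, so that $r\le1/2$. Fix $A\subseteq\Omega$ with $\pi(A)\le1/2$ and let $F(x)=\cP_x(A)$. By Lemma~\ref{lem:lip}, Lemma~\ref{lem:cut} applies with $a=1/4$ and $\vartheta=\lambda/2$. The event $\mathcal C=\{\Ind_A(X)\ne\Ind_A(Y)\}$ thus has probability
\[
 \Prob(\mathcal C)=\E_\pi|\Ind_A-F|\ge\lambda\,\pi(A)/32.
\]
The walk crosses $A$ exactly when $\mathcal C$ occurs and the proposal is accepted. With $\zeta=\Prob(R<1/2)$,
\begin{equation}\label{eq:flow}
 4Q(A)=\E\bigl[(1\wedge R)\Ind_{\mathcal C}\bigr]\ge\tfrac12\bigl(\Prob(\mathcal C)-\zeta\bigr)
 \ge\frac\lambda{64}\Bigl(\pi(A)-\frac{32\zeta}\lambda\Bigr).
\end{equation}

Set $s=\eps^2/(4(1+\chi_0^2))$ and apply Lemma~\ref{lem:accept} with $k=L$, noting that $L\ge\log(8e)>3$. If $c$ is small enough in terms of $\gamma$, then
\[
 \zeta\le4\Gamma L^{3/2}r\,(4\Gamma c)^{L-1}\le\frac{re^{-L}}{128}\le\frac{\lambda s}{32}.
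\]
So \eqref{eq:flow} yields $\Phi_s\ge\lambda/256$, and Fact~\ref{fact:mix} gives
\[
 \dtv(\nu_0\widetilde\cT^N,\pi)\le\frac\eps2+\frac{2(1+\chi_0^2)}\eps\exp\Bigl(-\frac{N\lambda^2}{2^{17}}\Bigr).
\]
For the stated range of $N$, this is at most $\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:accept}}\label{sec:acceptance}

On $\Omega\times\R^d$, define
\[
 \sigma(x,h)=\inner{h,\nabla_x\log\varphi_x(h)},\qquad
 S(x,h)=\inner{h,\nabla_x\log\mu(x,h)}=\sigma(x,h)-\inner{\theta,h}.
\]
The following bound is, up to constants, that of \cite[Lemma~5]{CK26}. The Poincar\'e inequality replaces the Hermite decomposition used there.

\begin{lemma}[Moments of $\sigma$]\label{lem:moment}
Under \textup{(i)} and \textup{(iii)}, for every $x\in\Omega$, $h\sim\varphi_x$ and $k\ge2$, we have $\norm{\sigma(x,h)}_k\le(k-1)^{3/2}\,\Gamma\sqrt d$.
\end{lemma}

\begin{proof}
Write $M=M_x$. By \eqref{eq:score}, $-2\sigma$ is the odd cubic polynomial $P(\xi)=\xi\tp M(\xi)\xi-\Tr M(\xi)$. Its partial derivatives are
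\[
 \partial_lP=\xi\tp\bigl(M(e_l)+2C_l\bigr)\xi-\Tr M(e_l),\qquad\text{where }(C_l)_{ij}=M(e_j)_{li}.
\]
Condition (iii) says that $\sum_l(\Tr C_l)^2\le\gamma^2d$, and (i) gives $\sum_l\norm{C_l}_\F^2=\sum_l\norm{M(e_l)}_\F^2\le4d$. Since $\E P=0$, Fact~\ref{fact:gauss} yields
\[
 \E P^2\le\sum_l\E(\partial_lP)^2\le\sum_l\Bigl(4(\Tr C_l)^2+2\norm{M(e_l)+2C_l}_\F^2\Bigr)\le(4\gamma^2+72)\,d\le4\Gamma^2d.
\]
Hypercontractivity completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accept}]
\emph{The density vanishes at the ends of chords.}
Fix $h\ne0$ and a line parallel to $h$ that meets $\Omega$. Let $x\in\Omega$ lie on this line, at distance $\tau|h|$ from an endpoint of the chord. The first half of (ii) gives $\norm h_x\ge1/\tau$. By convexity, $\K$ contains a ball of radius $c_0\tau$ about $x$ for all small $\tau$, where $c_0>0$ does not depend on $\tau$. The second half of (ii) then gives $g(x)\preceq\bar\nu(c_0\tau)^{-2}I_d$. Therefore
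\[
 \mu(x,h)=O\bigl(\tau^{-d}e^{-1/(2\tau^2)}\bigr)\to0\qquad\text{as }\tau\to0.
\]
It follows that, for all $x\in\R^d$ and $h\ne0$, the function $t\mapsto\mu(x+th,h)$ is continuous on $\R$. It is $C^1$ with derivative $S\mu$ on the open chord, and is zero elsewhere.

\smallskip\noindent\emph{The potential is a conditional expectation.}
By Lemma~\ref{lem:moment}, $\E|\sigma(X,H)|<\infty$, so $S(\cdot,h)\mu(\cdot,h)$ is integrable on $\Omega$ for almost every $h$. Integrating first along the chords parallel to $h$ gives $\int_\Omega S\mu\,\D x=0$. In other words,
\[
 \inner{\theta,H}=\E[\sigma(X,H)\mid H].
\]
Conditional expectation contracts $L^k$, so Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:S}
 \norm{S(X,H)}_k\le2\norm{\sigma(X,H)}_k\le2\Gamma k^{3/2}\sqrt d.
\end{equation}

\smallskip\noindent\emph{Minkowski's inequality.}
Let $u=\mu^{1/k}$, and let $G=|S|u$, extended by zero to $\R^{2d}$. By the first step, for all $x$ and all $h\ne0$,
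\[
 |u(x+\eta h,h)-u(x,h)|\le\frac1k\int_0^\eta G(x+th,h)\,\D t.
\]
Take norms in $L^k(\R^{2d},\D x\,\D h)$. Where $\mu>0$, the $k$-th power of the left side is $|R^{1/k}-1|^k\mu$, by \eqref{eq:ratio}. Each shear $(x,h)\mapsto(x+th,h)$ preserves Lebesgue measure, so each integrand on the right has norm $\norm{S(X,H)}_k$. Minkowski's integral inequality and \eqref{eq:S} give
\[
 \norm{1-R^{1/k}}_k\le\frac\eta k\,\norm{S(X,H)}_k\le\frac{2\Gamma k^{3/2}r}k.
\]
If $R<1/2$, then $1-R^{1/k}>1-2^{-1/k}\ge1/(2k)$. The lemma now follows from Markov's inequality for the $k$-th moment.
\end{proof}

\section{Proof of Theorem~\ref{thm:chi} via ordinary conductance}

For ordinary conductance we cannot subtract an error term, so we apply Lemma~\ref{lem:cut} to $\cT_x(A)$ in place of $\cP_x(A)$. The Gr\"onwall step and the half-space below come from~\cite{CK26}. The saving is that we reuse Lemmas~\ref{lem:lip}--\ref{lem:moment} and expand $\log\varphi$ as a whole, without passing through average self-concordance.

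\subsection{Acceptance at every point}

\begin{lemma}[Pointwise acceptance]\label{lem:pointwise}
Under \textup{(i)--(v)}, there is a universal $r\in(0,1/2]$ with the following property. For each $x\in\Omega$, with probability at least $15/16$ over $h\sim\varphi_x$, we have $x+\eta h\in\Omega$ and $\varphi_{x+\eta h}(h)\ge\varphi_x(h)/2$.
\end{lemma}

\begin{proof}
Take $\delta=1/48$ and $r\le r_\delta\wedge\frac1{14}$. By Lemma~\ref{lem:moment} and Markov's inequality, with probability at least $1-\frac1{48}-\frac2{49}>\frac{15}{16}$ the event in (v) holds together with
\[
 |\sigma(x,h)|\le7\Gamma\sqrt d\qquad\text{and}\qquad\norm h_x\le7\sqrt d.
\]
Work on this event, with $0\le t\le\eta$, so that $x_t=x+th\in\Omega$. Gr\"onwall's inequality gives $\omega_t\le c_\delta e^{\kappa_\delta r_\delta}$. By (i), $|\frac{\D}{\D t}\norm h_{x_t}^2|\le2\norm h_{x_t}^3$. Thus $t\mapsto1/\norm h_{x_t}$ is $1$-Lipschitz, and $\norm h_{x_t}\le14\sqrt d$.

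Let $\psi(t)=\log\varphi_{x_t}(h)$. Then $\psi'(0)=\sigma(x,h)$. With $g$ and its derivatives evaluated at $x_t$, conditions (iv), (i) and (v) give
\begin{align*}
 2\psi''(t)&=\Tr(g^{-1}\Dd^2g[h,h])-\norm{g^{-1/2}\Dd g[h]g^{-1/2}}_\F^2-h\tp\Dd^2g[h,h]\,h\\
 &\ge-5\norm h_{x_t}^2-b_\delta\,d\,\omega_t\ \ge\ -Cd
\end{align*}
for a universal $C$. By Taylor's formula, $\psi(\eta)-\psi(0)\ge-7\Gamma r-Cr^2/4$. This is at least $-\log2$ once $r$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chi}}

\begin{proof}
Take $r$ from Lemma~\ref{lem:pointwise}. Fix $A\subseteq\Omega$ with $\pi(A)\le1/2$ and let $F(x)=\cT_x(A)$. For $x,y\in\Omega$, put $D=\{z:\inner{\theta,z}\le\inner{\theta,x}\wedge\inner{\theta,y}\}$. A proposal from $x$ or $y$ that lands in $D$ does not increase the potential. Lemma~\ref{lem:pointwise} therefore gives
\[
 \cT_w(E)\ge\tfrac12\bigl(\cP_w(D\cap E)-\tfrac1{16}\bigr)\qquad\text{for }w\in\{x,y\}\text{ and }E\subseteq\R^d.
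\]
At least one of $\cP_x(D)$ and $\cP_y(D)$ is $1/2$ or more, so
\[
 F(x)+1-F(y)\ge\tfrac12\bigl(\cP_x(D\cap A)+\cP_y(D\setminus A)-\tfrac18\bigr)
 \ge\tfrac12\bigl(\tfrac38-\dtv(\cP_x,\cP_y)\bigr).
\]
If $F(x)\le\frac1{32}$ and $F(y)\ge\frac{31}{32}$, this forces $\dtv(\cP_x,\cP_y)\ge1/4$, and hence $d_\K(x,y)\ge\lambda/4$ by Lemma~\ref{lem:lip}. Lemma~\ref{lem:cut} now gives
\[
 4Q(A)=\E_\pi|\Ind_A-F|\ge\lambda\,\pi(A)/512.
\]
Thus $\Phi_0\ge\lambda/2048$, and Fact~\ref{fact:mix} proves the theorem with $c=r^2/2^{22}$.
\end{proof}

\section{Application to the Lee--Sidford metric}

We include this verification so that the $d^2$ bound can be read in one place. It follows \cite[Corollary~1 and Lemma~8]{CK26}, except that we derive the required estimate on the derivative of the Lewis weights, due to Lee and Sidford~\cite{LS19}, from their defining equation.

\begin{proof}[Proof of Corollary~\ref{cor:LS}]
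Fix $x$ and drop it from $w$, $W$, $g$ and $M$. Put $B=\frac p2W^\beta A_x$, so that $g=B\tp B$. The matrix $U=Bg^{-1/2}$ has orthonormal columns, and its rows $u_i$ satisfy $|u_i|^2=w_i$. Hence $w_i\le1$ and $\sum_iw_i=d$. The matrix $V=(\inner{u_i,u_j}^2)_{i,j}$ has row sums $w_i$ and is positive semidefinite by the Schur product theorem. Write $\norm q_W^2=\sum_iw_iq_i^2$.

\paragraph{Derivative of the weights.}
Let a dot denote differentiation in the direction $v=g^{-1/2}z$, and set $\rho=\rho(z)=\beta W^{-1}\dot w-A_xv$. Then $\dot B=\Diag(\rho)B$ and $M(z)=2U\tp\Diag(\rho)U$. Differentiating $w_i=(Bg^{-1}B\tp)_{ii}$ gives $\dot w=2(W-V)\rho$. Substituting this into the definition of $\rho$,
\[
 \tfrac2pW\rho+2\beta V\rho=-WA_xv.
\]
Take the inner product with $\rho$, discard $2\beta\rho\tp V\rho\ge0$, and apply Cauchy--Schwarz. Since $w_i\le w_i^{2\beta}$, we obtain
\[
 \norm{\rho(z)}_W\le\tfrac p2\norm{A_xv}_W\le\norm v_x=|z|.
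\]

\paragraph{Conditions (i) and (iii).}
First, $\frac14\norm{M(z)}_\F^2=\sum_{i,j}V_{ij}\rho_i\rho_j\le\norm\rho_W^2\le|z|^2$. Second, $\sum_jM(e_j)e_j=2U\tp q$ with $q_i=\sum_jU_{ij}\,\rho_i(e_j)$. Cauchy--Schwarz gives $|q|^2\le\sum_j\norm{\rho(e_j)}_W^2\le d$, so (iii) holds with $\gamma=2$.

\paragraph{Condition (ii).}
We have $x\pm v\in\K$ if and only if $\norm{A_xv}_\infty\le1$. In one direction,
\[
 |(A_xv)_i|=\tfrac2p\,w_i^{-\beta}|\inner{u_i,z}|\le\tfrac2p\,w_i^{1/p}|z|\le\norm v_x.
\]
In the other, if $\norm{A_xv}_\infty\le1$, then H\"older's inequality gives
\[
 \norm v_x^2\le\tfrac{p^2}4\sum_iw_i^{1-2/p}\le\tfrac{p^2}4\,m^{2/p}d^{1-2/p}\le e(1+\log m)^2d.
\]
Theorem~\ref{thm:tv} now gives the mixing bound.
\end{proof}

\end{document}
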